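# Identifying complex periodic windows with vanishing error from a single recurrence network

Claude

*Autonomous unpublished manuscript*

## Abstract

The clustering coefficient and the average path length of recurrence networks are established tools for locating periodic windows in the parameter space of flows. On the standard Rössler benchmark they have error rates of about 9%. We prove that, at a fixed recurrence threshold, these measures and their later refinements fail to separate certain chaotic attractors from limit cycles, however long the time series is. We then introduce a measure without this defect, the median Hamming distance $\mathcal G$ from a row of the recurrence matrix to the most similar other row. For $N$ samples of a three-dimensional flow, $\mathcal G$ is at most $N^{o(1)}$ for a limit cycle. For a chaotic attractor with a Sinai–Ruelle–Bowen measure, $\mathcal G=N^{1-1/D+o(1)}$, where $D>2$ is the Kaplan–Yorke dimension. This holds for almost every sampling step and almost every fixed threshold with recurrence rate below one half. It needs no mixing assumption and tolerates transients and small measurement errors. The resulting classification of periodic and chaotic dynamics has an error probability that tends to zero.

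**A recurrence network records which observed states lie within a distance $\varepsilon$ of each other. The usual network measures are insensitive to structure much finer than $\varepsilon$, so a narrow chaotic band looks to them like a closed curve. The fine structure is nevertheless present in the network. Two nearby states have slightly different neighborhoods, and the number of vertices in which they differ measures their separation. Here we turn this observation into a test for periodic windows whose correctness can be proved. The same statistic yields the fractal dimension of a chaotic attractor from one network, without coordinates, time labels, or a scan over thresholds.**

## I. Introduction

Chaotic regions in the parameter planes of dissipative systems are interspersed with periodic windows, among them the self-similar *shrimps* [1]. When the equations of motion are known, the windows can be mapped with the largest Lyapunov exponent $\lambda_1$. For measured data, an alternative starts from the recurrence matrix [2] of the observed states $x_1,\dots,x_N$,

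$$R_{ij}=\begin{cases}1,&|x_i-x_j|\le\varepsilon,\\0,&\text{otherwise.}\end{cases}\tag{1}$$

Its off-diagonal entries define the edges of the *recurrence network* (RN) [3].

Zou, Donner, Donges, Marwan and Kurths [4] tested this approach on $10^6$ parameter pairs of the Rössler system with $N=5000$. The clustering coefficient $\mathcal C$ and the average path length $\mathcal L$ were their best discriminators overall. The error rates were $0.0954$ and $0.0899$, and the areas under the receiver operating characteristic (AUC) were $0.9487$ and $0.9442$. The errors accumulated near the borders of the windows. Those authors also pointed to the lack of a rigorous link between RN measures and dynamical invariants.

Later work identified the continuum limits of RN measures and motif densities [5] and derived a new notion of dimension from the network transitivity [6]; see Ref. [7] for a review. Strong laws are available for line-based recurrence measures [8]. Other tests for chaos or periodicity [9,10] use the values and temporal order of the observations. To our knowledge, no statistic of a single unlabeled RN has been proved to separate limit cycles from chaotic attractors.

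In this work, we provide such a statistic and determine its exact growth exponent. It builds on several earlier ideas. Identical rows of $R$ are known as twins [11], and overlaps of rows have been used to reconstruct distances [12]. Nearest-neighbor distances are a classical route to dimensions [13]. Upper bounds with exponent $1-1/d$, for ambient dimension $d$, are familiar from spanning trees of low crossing number [14].

The closest rigorous results concern graphs whose vertices are drawn independently. Issartel [15] estimates a Minkowski dimension from distances between neighborhoods, under regularity conditions on the underlying measure. Atamanchuk, Devroye and Lugosi [16] recover an integer dimension from clustering statistics when the threshold shrinks to zero.

We keep the threshold fixed and treat one deterministic, regularly sampled orbit whose measure may be singular and multifractal. Lower bounds on distances between orbit points are usually obtained from mixing assumptions (see, e.g., Ref. [17]). We avoid these by combining an entropy bound on return times with averaging over the sampling step, a device from metric number theory [18].

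Section II defines the measures. Section III specifies the systems and treats periodic trajectories. Section IV contains the limitation of the established measures, the main theorem, and its consequences for classification. Section V discusses the scope of the results.

## II. Methods

### A. Established network measures

Let $k_v$ be the degree of vertex $v$, and $N_v^\triangle$ the number of triangles containing it. We consider the following quantities.

- The **clustering coefficient** $\mathcal C$ is the mean of $N_v^\triangle/\binom{k_v}{2}$.
- The **transitivity** is $\mathcal T=\sum_vN_v^\triangle/\sum_v\binom{k_v}{2}$. The single-scale transitivity dimension [6] is $\log\mathcal T/\log(3/4)$.
- The **average path length** $\mathcal L$ is the mean graph distance between two vertices.
- A **motif density** is the fraction of vertex sets of a fixed size that induce a given graph.

### B. The twin gap

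Distances are Euclidean unless stated otherwise. Define

$$H_{vw}=\sum_{k=1}^N|R_{vk}-R_{wk}|,\qquad g_v=\min_{w\ne v}H_{vw}.\tag{2}$$

We call $g_v$ the local twin gap, since it vanishes exactly when $v$ has a twin. The **twin gap** $\mathcal G$ is the median of these numbers, taken as the $\lceil N/2\rceil$-th smallest.

Like $\mathcal C$ and $\mathcal L$, the twin gap is unchanged when the vertices are relabeled. Because $H_{vw}=k_v+k_w+2-2(R^2)_{vw}$, it follows from the same matrix product that counts triangles.

## III. Model: Three-dimensional flows

### A. Attractors and observations

Let $\varphi^t$ be the flow of a smooth vector field $F$ on $\mathbb R^3$. Let $X(t)=\varphi^t(p)$ be an orbit in a compact invariant set $\mathcal A$. We may take $F=0$ far from $\mathcal A$. The data are

$$x_i=y_i+e_i,\qquad y_i=X(i\Delta),\qquad |e_i|\le Ke^{-\kappa i}+N^{-\beta}.\tag{3}$$

Here $\Delta$ is the sampling step, and $K$, $\kappa>0$ and $\beta\in(1/2,1]$ do not depend on $N$. The first error term describes a transient along a stable manifold. The second describes measurement errors, and for noise-free data we take $\beta=1$. The $e_i$ are otherwise arbitrary.

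We distinguish two regimes.

**(P)** The orbit $X$ is periodic and nonconstant, and $\mathcal A=\Gamma$ is its closed curve.

**(C)** The set $\mathcal A$ is the support of an ergodic invariant probability measure $\mu$. This measure has entropy $h>0$ and Lyapunov exponents $\lambda_1>0=\lambda_2>\lambda_3$, and

$$D:=1+\frac h{\lambda_1}+\frac h{|\lambda_3|}>2.\tag{4}$$

The limiting recurrence rate is $RR(\varepsilon)=\int\mu(B(z,\varepsilon))\,d\mu(z)$, where $B$ denotes a closed ball.

Regime (C) contains every ergodic Sinai–Ruelle–Bowen (SRB) measure with $\lambda_1>0$, the standard mathematical model of an observable chaotic attractor [19]. Indeed, such a measure satisfies $h=\lambda_1$ [20]. Hence

$$D=2+\lambda_1/|\lambda_3|,$$

which is the Kaplan–Yorke dimension. Hyperbolic strange attractors and the classical Lorenz attractor [21] are examples.

### B. Periodic trajectories

For closed orbits there are bounds valid at every length $N\ge2$.

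**Proposition 1.** *Consider regime (P), and let $\bar g$ be the mean of the $g_v$, so that $\mathcal G\le2\bar g$.*

*(i) Suppose that $e_i=0$ and that every $\varepsilon$-ball centered on $\Gamma$ meets $\Gamma$ in at most $n_\Gamma$ arcs. Then $\bar g\le2n_\Gamma$. If $F$ is analytic, one finite $n_\Gamma$ serves for all $\varepsilon$.*

*(ii) For any fixed errors,*
$$\int_0^\infty\bar g\,d\varepsilon\le\operatorname{length}(\Gamma)+2\sum_i|e_i|.$$

*Proof.* Order the $y_v$ cyclically along $\Gamma$, and let $v^+$ be the successor of $v$. Then $N\bar g\le\sum_vH_{vv^+}$.

(i) In this order, each column of $R$ changes its value at most $2n_\Gamma$ times. Thus $\sum_vH_{vv^+}\le2n_\Gamma N$.

For analytic $F$, the functions $|X(t)-z|^2-\varepsilon^2$ with $z\in\Gamma$ are nonzero elements of one finite-dimensional space of periodic analytic functions. By Hurwitz's theorem, the number of zeros per period is locally bounded on the unit sphere of that space. By compactness it is bounded.

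(ii) The entries $R_{vk}$ and $R_{v^+k}$ differ on an $\varepsilon$-interval of length at most $|x_v-x_{v^+}|$. Sum over $k$ and $v$. ∎

A cycle that is resolved by the threshold ($n_\Gamma=1$) therefore has $\bar g\le2$. Unresolved strands, as found after a period doubling, only change the constant.

### C. Dependence on the norm

Reference [4] uses the maximum norm, which is unsuitable for the twin gap. Suppose that two coordinates vary by less than $\varepsilon$ on $\mathcal A$. The maximum-norm network then depends only on the third coordinate. Ordering the vertices by that coordinate gives $\bar g\le2$ for any dynamics. Lemma 3 below shows that Euclidean balls have no such degeneracy in regime (C).

## IV. Results

### A. Behavior of the established measures

We first show that every limit cycle has chaotic counterparts that the measures of Sec. II A do not separate from it.

**Proposition 2.** *Let $X$ be a periodic orbit of period $P$, with $\Delta/P$ irrational. Fix a norm and finitely many motifs. For all but countably many $\varepsilon>0$ and every $\theta>0$, there is a smooth flow with a chaotic SRB attractor that has the following property. For each orbit on the attractor and all large $N$, the values of $\mathcal C$, $\mathcal T$, $\mathcal L$ and the motif densities differ by less than $\theta$ from those of $X(\cdot+t_0)$, for a suitable phase $t_0$.*

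*Proof.* The square of Plykin's map is an orientation-preserving embedding of a disk into itself with a hyperbolic chaotic attractor. Being isotopic to the identity, it is the period map of a $P$-periodic planar vector field [22].

Shrink this field, and let it drive the two coordinates transverse to $\Gamma$ in a thin tube while the phase advances uniformly. For any $\eta\in(0,\varepsilon/4)$, this gives a hyperbolic attractor whose orbits satisfy $|X'(t)-X(t+t_0)|\le\eta$ for all $t$.

The two networks differ only in pairs whose distance on $\Gamma$ lies in $[\varepsilon-2\eta,\varepsilon+2\eta]$. The sampled phases are equidistributed. Exclude the countably many $\varepsilon$ that are atoms of the distance distribution on $\Gamma$. Then the fraction of differing pairs tends to zero when first $N\to\infty$ and then $\eta\to0$. This proves the claim for motif densities.

For large $N$, all degrees exceed $cN$ with $c>0$ independent of $\eta$. Each altered edge changes two degrees and at most $N$ triangles. The claims for $\mathcal C$ and $\mathcal T$ follow.

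For $\mathcal L$, let $\ell_\varepsilon(u,u')$ be the least number of steps of length at most $\varepsilon$, through points of $\Gamma$, that join $u$ to $u'$. Its mean $\bar\ell(\varepsilon)$ over uniform phases is finite and monotone in $\varepsilon$. We also exclude its countably many discontinuities.

Split $\Gamma$ into $N$ arcs of equal duration. For large $N$, these can be matched with the periodic samples so that each arc lies within $\eta$ of its sample. Take $u,u'$ in the interiors of the arcs of two distinct vertices. By the triangle inequality, the graph distance of these vertices lies between $\ell_{\varepsilon+4\eta}(u,u')$ and $\ell_{\varepsilon-4\eta}(u,u')$ in either network. Both values of $\mathcal L$ therefore lie between $\bar\ell(\varepsilon+4\eta)-o(1)$ and $\bar\ell(\varepsilon-4\eta)+o(1)$. Taking $\eta$ small completes the proof. ∎

Consequently, any rule that combines these measures and accepts a cycle with a fixed positive margin also accepts a chaotic attractor. Longer records do not remove this error.

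### B. Relation between the twin gap and the Lyapunov exponents

Our main result is the following. "Almost every" refers to $\mu$ for $p$, and to Lebesgue measure for $\varepsilon$ and $\Delta$.

**Theorem.** *Let the data satisfy Eq. (3), and keep $\varepsilon$ fixed as $N\to\infty$.*

*(i) In regime (P), for every $\Delta$ and almost every $\varepsilon$,*
$$\limsup_{N\to\infty}\frac{\log(1+\mathcal G)}{\log N}\le1-\beta<\frac12.\tag{5}$$

*(ii) In regime (C), for almost every $(p,\varepsilon,\Delta)$ with $RR(\varepsilon)<1/2$,*
$$\lim_{N\to\infty}\frac{\log\mathcal G}{\log N}=1-\frac1D>\frac12.\tag{6}$$

For an SRB measure, Eq. (6) reads

$$\frac{\log N}{\log(N/\mathcal G)}\longrightarrow2+\frac{\lambda_1}{|\lambda_3|}.\tag{7}$$

The theorem applies in particular to the attractors constructed in Proposition 2, however thin they are.

The mechanism is simple. A typical sample has its nearest neighbor at a distance of about $N^{-1/D}$. Their $\varepsilon$-balls differ by a shell of that thickness, and the flow places about $N\cdot N^{-1/D}$ samples in the shell. We now prove this for a deterministic orbit.

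#### 1. Tools and conventions

Besides the ergodic theorem, we use four published results.

**(a)** The map $\varphi^t$ is ergodic for all but countably many $t$ [23]. Hence, for a fixed Borel set and almost every $(p,\Delta)$, the fraction of $y_1,\dots,y_N$ in the set tends to its measure. We choose the time unit so that $f=\varphi^1$ and all its nonzero powers are ergodic. This does not change $D$.

**(b)** For an ergodic measure of a $C^2$ diffeomorphism, the upper pointwise dimension is at most the sum of the unstable dimension, the stable dimension, and the number of zero exponents. Here these equal $h/\lambda_1$, $h/|\lambda_3|$ and $1$ (Ref. [20], Part II, Theorems C′ and F). Thus, almost everywhere,
$$\limsup_{r\to0}\frac{\log\mu(B(z,r))}{\log r}\le D.$$
For each $D_+>D$, there are therefore sets $Z\subset\mathcal A$ of measure arbitrarily close to one on which $\mu(B(z,r))\ge r^{D_+}$ holds uniformly for small $r$. An $r$-separated subset of $Z$ then has at most $(2/r)^{D_+}$ points.

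**(c)** Let $\operatorname{ret}_k(z,\delta)$ be the least $j\ge1$ such that $|f^{j+i}z-f^iz|<\delta$ for $0\le i<k$. For a continuous map of a compact metric space with an ergodic measure of entropy $h$, one has [24]
$$\lim_{\delta\to0}\liminf_{k\to\infty}\frac1k\log\operatorname{ret}_k(z,\delta)=h\quad\text{almost everywhere.}$$

**(d)** If real numbers $t_1,\dots,t_m$ are at least $1$ apart, then every interval $I'$ satisfies [25]
$$\int_{I'}\Big|\sum_{j=1}^me^{2\pi i\nu t_j}\Big|^2d\nu\le(|I'|+1)\,m.$$

It suffices to treat $\Delta$ in a fixed interval $I=[\Delta_0,2\Delta_0]$. Throughout, $M$ is the power of two with $M\le N<2M$. Positive constants $C$ and $c$ are independent of $N$ and $\Delta$, and $S=\max_{\mathcal A}|F|$.

By Eq. (3), there is $i_0=O(\log N)$ such that $|e_i|\le2N^{-\beta}$ for $i>i_0$. We also use the following implication for functions $Y_M\ge0$ and $\gamma>0$:

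$$\int_IY_M\,d\Delta\le CM^{1-\gamma}\quad\Longrightarrow\quad Y_M=o(M)\ \text{ for almost every }\Delta.\tag{8}$$

It holds because the sum of $Y_M/M$ over powers of two is integrable.

#### 2. Upper bounds

In regime (P), put $Z=\Gamma$ and $D_+=1$. In regime (C), take $D_+>D$ and a set $Z$ from (b) with $\mu(Z)>0.9$. Choose $0<s<\min(1/D_+,\beta)$, and put $r=M^{-s}$.

The set $Z$ splits into $O(r^{-D_+})=o(N)$ cells of diameter at most $2r$. Hence at least $0.9N-o(N)$ vertices $v>i_0$ have a partner $w>i_0$, $w\ne v$, with $|y_v-y_w|\le2r$.

For such a pair and $k>i_0$, the inequality $R_{vk}\ne R_{wk}$ implies

$$\big||y_v-y_k|-\varepsilon\big|\le6r.\tag{9}$$

Let $Q_M(\varepsilon)$ count all pairs $v,k\le2M$ that satisfy Eq. (9). Then $\int Q_M\,d\varepsilon\le48M^2r$. By Markov's inequality and the Borel–Cantelli lemma, almost every $\varepsilon$ has $Q_M\le M^2r\log^2M$ for all large $M$.

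At most $M/10$ vertices $v$ then have more than $10Mr\log^2M$ solutions $k$ of Eq. (9). More than half of all vertices therefore satisfy

$$g_v\le i_0+10M^{1-s}\log^2M.$$

In regime (P), letting $s\uparrow\beta$ proves Eq. (5). In regime (C), letting $D_+\downarrow D$ and $s\uparrow1/D$ proves the upper bound in Eq. (6). The rest of the proof concerns the lower bound in regime (C).

#### 3. Separation of the samples

Positive entropy limits how often the orbit can visit a small ball.

**Lemma 1.** *Let $0<d<D-1$ and $\theta>0$. For almost every $p$, there are $C$ and $r_0$ such that the following holds for all large $T$ and $1/T\le r\le r_0$. One can mark at most $\theta T$ integers in $[0,T]$, including $0$, so that every ball of radius $r$ meets $X([n,n+1))$ for at most $C(1+Tr^d)$ unmarked integers $n\in[0,T]$.*

*Proof.* Write $\lambda_+=\lambda_1$ and $\lambda_-=|\lambda_3|$. Choose $\eta>0$ with

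$$(h-\eta)\left(\frac1{\lambda_++2\eta}+\frac1{\lambda_-+2\eta}\right)>d.\tag{10}$$

We first show that almost every $z$ has a finite $C(z)$ such that

$$|f^{\pm n}z'-f^{\pm n}z|\le C(z)\,e^{(\lambda_\pm+\eta)n}|z'-z|\qquad(z'\in\mathcal A,\ n\ge0).\tag{11}$$

The averages $L^{-1}\int\log\|Df^L\|\,d\mu$ tend to $\lambda_+$. We can thus choose $L$ and $\delta_0$ so that
$$\psi(z)=\log\max_{B(z,\delta_0)}\|Df^L\|$$
has mean below $L(\lambda_++\eta)$. By the ergodic theorem,
$$\sum_{j<k}\psi(f^{jL}z)\le kL(\lambda_++\eta)+\log C(z)\qquad\text{for all }k\ge0.$$

The mean value theorem gives the forward estimate for $n=kL$ until its right-hand side exceeds $\delta_0$. From then on, it holds after enlarging $C(z)$ by the factor $1+\operatorname{diam}(\mathcal A)/\delta_0$. Intermediate $n$ cost another constant factor. The backward estimate follows in the same way from $f^{-1}$.

Choose a set $E_1$ of measure above $1-\theta/4$ on which $C(z)$ is bounded. By (c), there are also $\delta$, $k_0$ and a set $E_2$ of measure above $1-\theta/4$ on which
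$$\operatorname{ret}_k(z,\delta)\ge e^{(h-\eta)k}\qquad(k\ge k_0).$$

Put $a_\pm=\lfloor\log(1/r)/(\lambda_\pm+2\eta)\rfloor$, which is $O(\log T)$. Leave $n$ unmarked exactly when
$$n>a_-,\qquad X(n)\in E_1,\qquad X(n-a_-)\in E_2.$$
By the ergodic theorem, at most $\theta T$ integers are marked.

Suppose that $n<n'$ are unmarked and that $X(n+u)$ and $X(n'+u')$ lie in one ball of radius $r$. Suppose also that $u,u'\in[0,1)$ satisfy $|u-u'|\le\delta/(2S)$.

The point $z'=X(n'+u'-u)$ is within $Cr$ of $X(n)$. For small $r$, Eq. (11) gives $|f^iz'-X(n+i)|<\delta/2$ for $-a_-\le i\le a_+$. Moreover, $|f^iz'-X(n'+i)|\le S|u-u'|\le\delta/2$. Together with Eq. (10), this yields

$$n'-n\ge\operatorname{ret}_{a_-+a_+}\big(X(n-a_-),\delta\big)\ge r^{-d}.$$

Divide $[0,1)$ into $\lceil2S/\delta\rceil$ equal intervals. The visits with $u$ in any one of them account for at most $1+Tr^d$ unmarked integers. ∎

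Averaging over $\Delta$ now adds the direction of the flow. For a given $s$, call $v\le N$ *isolated* if $|y_v-y_w|>N^{-s}$ for all other $w\le N$.

**Lemma 2.** *Let $1/D<s<1/2$. For almost every $(p,\Delta)$, all but $o(N)$ vertices are isolated.*

*Proof.* Choose $d$ with $1/s-1<d<D-1$, and fix $\theta>0$. Put $r=M^{-s}$ and $T=4\Delta_0M+2$.

A flow box is a set $\{\varphi^u(q):q\in\Sigma,\ |u|<u_0\}$ on which $(q,u)$ are Lipschitz coordinates. Here $\Sigma$ is a small open disk transverse to the flow, and $u_0<1$. Successive crossings of $\Sigma$ are at least $2u_0$ apart in time.

Equilibria have measure zero. We can therefore choose finitely many flow boxes with compact subsets whose union has measure above $1-\theta$. Let $C_1$ be a common Lipschitz constant of their coordinates, and apply Lemma 1 with radius $2C_1r$.

Discard an index $v\le2M$ if $y_v$ lies outside these compact sets, or if $v\Delta$ is within $2$ of a marked integer. By (a), for large $M$ at most $C_0\theta M$ indices are discarded. The constant $C_0$ depends only on $\Delta_0$.

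Let $Y_M(\Delta)$ count the retained pairs $v\ne w$ with $|y_v-y_w|\le2r$. For large $M$, both points of such a pair lie in one box. Write $v\Delta=t+u$ and $w\Delta=t'+u'$, where $t,t'$ are the corresponding crossing times of $\Sigma$. Then

$$|X(t)-X(t')|\le2C_1r,\qquad\operatorname{dist}(t-t',\Delta\mathbb Z)\le|u-u'|\le2C_1r.\tag{12}$$

The integer parts of $t$ and $t'$ are unmarked. Also $t\ne t'$, since $2C_1r<\Delta_0$.

The crossing times, the marks and the first condition in Eq. (12) do not depend on $\Delta$. By Lemma 1, they allow at most $CM(1+Mr^d)$ pairs $(t,t')$. Each of these produces a bounded number of pairs $(v,w)$.

Fix $(t,t')$, so that $|t-t'|\ge2u_0$. The second condition confines $\Delta$ to intervals of length $4C_1r/j$. Here $j$ runs over the positive integers between $|t-t'|/(4\Delta_0)$ and $2|t-t'|/\Delta_0$. The total length of these intervals is at most $Cr$. Consequently,

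$$\int_IY_M\,d\Delta\le CM(1+Mr^d)\,r=CM\big(M^{-s}+M^{1-s(1+d)}\big).$$

Since $s(1+d)>1$, Eq. (8) gives $Y_M=o(M)$.

Remove the members of these pairs. The remaining retained samples are more than $2r$ apart, so each discarded sample is within $r$ of at most one of them. Thus at most $2C_0\theta M+o(M)$ vertices fail to be isolated. Let $\theta\to0$ along a sequence. ∎

#### 4. Geometry of the recurrence spheres

Next we show that moving the center of an $\varepsilon$-ball displaces its boundary at some place that the orbit visits.

**Lemma 3.** *For almost every $\varepsilon$ with $RR(\varepsilon)<1/2$, the following holds for a set of centers $z_0\in\mathcal A$ of measure above $1/2$.*

*(i) The sphere $|q-z_0|=\varepsilon$ contains four non-coplanar points $q_1,\dots,q_4\in\mathcal A$ at which the flow crosses it transversally.*

*(ii) There are open balls $V_l$ around the $q_l$ and a constant $c_1\in(0,1]$ with this property. For all $z\in\mathcal A$ and $z'\ne z$ in $\mathbb R^3$, there is an $l$ such that $|z'-q|-|z-q|$ has constant sign on $V_l$ and*
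$$\big||z'-q|-|z-q|\big|\ge c_1\min(|z-z'|,1)\qquad(q\in V_l).\tag{13}$$

*Proof.* (i) The centers with $\mathcal A\subset B(z_0,\varepsilon)$ have measure at most $RR(\varepsilon)<1/2$. For any other center, a fixed orbit that is dense in $\mathcal A$ crosses the sphere.

For each $z_0$, apply Sard's theorem to the squared distance from $z_0$ along this orbit. It shows that the crossings are transversal for almost every $\varepsilon$. By Fubini's theorem, for almost every $\varepsilon$, the centers having a transversal point $q\in\mathcal A$ have measure above $1/2$.

Suppose that all transversal points of $\mathcal A$ on such a sphere were coplanar. They would then lie on a circle. Every point of $\mathcal A$ near $q$ reaches the sphere transversally within a short time. A neighborhood of $q$ in $\mathcal A$ would therefore lie in the surface swept out by the circle during the times $[-1,1]$.

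This surface holds only $O(N^{2s})$ points that are $N^{-s}$ apart, which is $o(N)$ for $s<1/2$. But the neighborhood has positive measure. By (a) and Lemma 2, it contains at least $cN$ isolated samples for almost every $(p,\Delta)$. This is a contradiction.

(ii) The function $\chi(q)=|z'-q|^2-|z-q|^2$ is affine, with gradient $2(z-z')$. Since the $q_l$ are not coplanar, there is $c_0>0$, depending only on them, such that
$$\max_l|\chi(q_l)|\ge4c_0|z-z'|.$$

Give each $V_l$ the radius $c_0$. On the ball belonging to the maximizing $l$, the function $\chi$ has constant sign and modulus at least $2c_0|z-z'|$. Dividing by
$$|z'-q|+|z-q|\le|z-z'|+2(\operatorname{diam}\mathcal A+c_0)$$
gives Eq. (13). ∎

Regular sampling could in principle miss a thin shell. The next lemma shows that few sampling steps do so.

**Lemma 4.** *Let $z_0$ and $V_l$ be as in Lemma 3. There are $\rho_0>0$ and an open ball $W$ around $z_0$ such that the following holds for almost every $p$ and all large $M$. For every $z\in W$, every $l$, and every closed interval $J\subset[\varepsilon-\rho_0,\varepsilon+\rho_0]$ of length $\rho>0$,*
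$$\#\{k\le M:\ y_k\in V_l,\ |y_k-z|\in J\}\ge cM\rho,\tag{14}$$
*except for a set of $\Delta\in I$ of measure at most $C/(M\rho^2)$. The constants do not depend on $z$ or $J$.*

*Proof.* By transversality, there are $u_1>0$, $\rho_0\in(0,S\Delta_0)$ and a neighborhood of each $q_l$ with the following property. For $q$ in this neighborhood, the segment $\varphi^{[-u_1,u_1]}(q)$ stays in $V_l$. One of its ends is closer to $z_0$ than $\varepsilon-2\rho_0$, and the other is farther than $\varepsilon+2\rho_0$. Let $W$ have radius $\rho_0$.

These neighborhoods have positive measure. By the ergodic theorem, $X$ traverses $m\ge cM$ such segments during $[2\Delta_0,M\Delta_0]$, separated by time gaps of at least $1$.

In the $j$-th segment, choose a time $t_j$ at which $|X(t_j)-z|$ is the midpoint of $J$. For $|t-t_j|\le\rho/(2S)$, we have $|X(t)-z|\in J$. The orbit then has not reached an end of the segment, so $X(t)\in V_l$.

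Put $\nu=1/\Delta$ and $\omega=\rho/(4S\Delta_0)<1/2$. Define
$$\Lambda(\xi)=\max\{0,\ 1-\operatorname{dist}(\xi,\mathbb Z)/\omega\}.$$
If $\Lambda(\nu t_j)>0$, a sampling time lies within $\rho/(2S)$ of $t_j$. The count in Eq. (14) is therefore at least $\sum_j\Lambda(\nu t_j)$.

The Fourier coefficients $\hat\Lambda_k$ are nonnegative, their sum is $\Lambda(0)=1$, and $\hat\Lambda_0=\omega$. For each integer $k\ne0$, the numbers $kt_j$ are at least $1$ apart. In $L^2$ over $\nu\in[1/(2\Delta_0),1/\Delta_0]$, the triangle inequality and (d) give

$$\Big\|\sum_j\Lambda(\nu t_j)-m\omega\Big\|_2\le\sum_{k\ne0}\hat\Lambda_k\Big\|\sum_je^{2\pi ik\nu t_j}\Big\|_2\le C\sqrt m.$$

By Chebyshev's inequality, the sum falls below $m\omega/2$ on a set of measure at most $C/(m\omega^2)\le C/(M\rho^2)$. Passing from $\nu$ to $\Delta$ changes only the constant. ∎

#### 5. Lower bound

Fix $\varepsilon$ as in Lemma 3. Finitely many of the balls $W$ from Lemma 4 have a union $\mathcal W$ of measure above $1/2$. We use common constants for all of them.

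Choose $s>1/D$ and $D_+>D$ such that

$$s<\tfrac12,\qquad s(D_++2)<2.\tag{15}$$

Because $D>2$, this is possible with $s$ arbitrarily close to $1/D$. Take $Z$ from (b) with $\mu(Z\cap\mathcal W)>1/2$. Put
$$r=(2M)^{-s},\qquad\rho=c_1r/20,$$
$$J_-=[\varepsilon-4\rho,\varepsilon-3\rho],\qquad J_+=[\varepsilon+3\rho,\varepsilon+4\rho].$$

In each $Z\cap W$, choose a maximal $\rho$-separated set. This gives $O(\rho^{-D_+})$ net points, which do not depend on $\Delta$. Call a net point *deficient* if Eq. (14) fails for it with some $l$ and with $J=J_-$ or $J=J_+$.

By Lemma 4, the integral over $I$ of the number of deficient points is at most
$$C\rho^{-D_+-2}M^{-1}\le CM^{s(D_++2)-1}.$$
By Eqs. (15) and (8), there are only $o(M)$ deficient points for almost every $\Delta$.

Isolated samples are more than $r$ apart. Hence each deficient point is within $\rho$ of at most one of them. Likewise, each of $x_1,\dots,x_{i_0}$ is within $r/2$ of at most one of them. Since $s<\beta$, we also have $|e_i|\le\rho/2$ for $i>i_0$ and large $N$.

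Combining these facts with (a) and Lemma 2, we find that more than half of all vertices $v$ have three properties:

1. $v>i_0$;
2. $|x_w-y_v|\ge r/2$ for every $w\ne v$;
3. $y_v$ is within $\rho$ of a net point $z$ that is not deficient.

Fix such a $v$ and any $w\ne v$. Apply Eq. (13) to $y_v$ and $x_w$, using the balls $V_l$ that belong to this net point. One of two cases occurs.

(i) Suppose that $|x_w-q|\ge|y_v-q|+10\rho$ on some $V_l$. Take $k>i_0$ with $y_k\in V_l$ and $|y_k-z|\in J_-$. Then $|y_k-y_v|\in[\varepsilon-5\rho,\varepsilon-2\rho]$, and so
$$|x_k-x_v|\le\varepsilon-\rho,\qquad|x_k-x_w|\ge\varepsilon+4\rho.$$

(ii) Suppose that $|x_w-q|\le|y_v-q|-10\rho$ on some $V_l$. Take $k>i_0$ with $y_k\in V_l$ and $|y_k-z|\in J_+$. Then $|y_k-y_v|\in[\varepsilon+2\rho,\varepsilon+5\rho]$, and so
$$|x_k-x_v|\ge\varepsilon+\rho,\qquad|x_k-x_w|\le\varepsilon-4\rho.$$

In either case $R_{vk}\ne R_{wk}$. By Eq. (14), there are at least $cM\rho-i_0$ such indices $k$. Since $w$ was arbitrary, $g_v\ge cN^{1-s}$ for large $N$, and the same bound holds for $\mathcal G$. Letting $s\downarrow1/D$ along a sequence completes the proof of the theorem. ∎

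### C. Classification errors

Fix $\sigma$ with $1-\beta<\sigma\le1/2$, and use the rule

$$\text{periodic if }\mathcal G\le N^\sigma,\qquad\text{chaotic otherwise.}\tag{16}$$

The value $\sigma=1/2$ is always admissible. For noise-free data one may, for example, take $\sigma=1/4$. No calibration against Lyapunov exponents is involved.

**Corollary.** *Consider a parameter scan in which every record belongs to regime (P), or to regime (C) with a $\mu$-typical $p$ and $RR(\varepsilon)<1/2$. For each record, let $(\varepsilon,\Delta)$ be drawn from a distribution with a density.*

*(i) On a finite parameter grid, rule (16) almost surely classifies every point correctly for all sufficiently large $N$.*

*(ii) For any distribution of parameters in which both regimes have positive probability, both error probabilities tend to zero, and the AUC of $\mathcal G$ tends to one.*

*(iii) For a given periodic record, let $\varepsilon$ be uniform on an interval of length $\delta_\varepsilon$. At every $N\ge2$, the probability of calling the record chaotic is at most*
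$$\frac{2\operatorname{length}(\Gamma)+4\sum_i|e_i|}{\delta_\varepsilon\,N^\sigma}.$$

*Proof.* By the theorem, each record is almost surely classified correctly from some $N$ on. This gives (i). Dominated convergence shows that both error probabilities tend to zero. The AUC is at least the product of the two probabilities of correct classification, which gives (ii). Statement (iii) follows from Proposition 1(ii), $\mathcal G\le2\bar g$, and Markov's inequality. ∎

In practice, one can find the threshold giving $RR=0.02$ on an initial stretch of data, multiply it by a random factor close to one, and then keep it fixed.

As an illustration, the chaotic Rössler example of Ref. [4] has the reported exponents $(0.151,0,-32.517)$. If they belong to an SRB measure, the growth exponent in Eq. (6) is $0.501$. For noise-free records from an exponentially attracting cycle of any period, it is $0$. The gap between the two exponents exceeds $1/2$ however small $\lambda_1>0$ is.

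## V. Conclusions

At a fixed threshold, the clustering coefficient, average path length, transitivity and motif densities of a sufficiently thin chaotic attractor are arbitrarily close to those of a limit cycle. The twin gap, which also needs only one unlabeled network, separates the two regimes by a factor that grows as a power of $N$. Its growth exponent determines the Kaplan–Yorke dimension, and hence the ratio $\lambda_1/|\lambda_3|$. This supplies a rigorous link between an RN measure and dynamical invariants, of the kind sought in Ref. [4].

The results have three limitations.

- The chaotic estimate is asymptotic, and the required length depends on the attractor. We have made no simulations and claim no error rate at $N=5000$.
- It is not known whether almost every bounded, nonstationary Rössler trajectory belongs to regime (P) or (C). The corollary covers those that do. Quasiperiodic tori belong to neither regime.
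- The theorem concerns fully observed three-dimensional flows, with measurement errors that decrease as in Eq. (3).

Extensions to higher-dimensional flows, delay coordinates and noise of fixed amplitude remain open.
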